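\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\def\mZ{\mathbb{Z}}
\def\mQ{\mathbb{Q}}
\def\mC{\mathbb{C}}
\def\mP{\mathbb{P}}
\def\mA{\mathbb{A}}
\def\CO{{\mathcal O}}
\def\CX{{\mathcal X}}
\def\CC{{\mathcal C}}
\def\CM{{\mathcal M}}
\def\R{{\rm R}}
\def\Pic{{\rm Pic}}
\def\Fil{{\rm Fil}}
\def\Gr{{\rm Gr}}
\def\CH{{\rm CH}}
\def\Sq{{\rm Sq}}
\def\rk{{\rm rk}}
\def\Spec{{\rm Spec}}
\def\Gal{{\rm Gal}}
\def\vir{{\rm vir}}
\def\tp{{\rm top}}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theor]{Remark}
\newtheorem{ex}[theor]{Example}

\begin{document}

\title{Donaldson-Thomas orientations over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}
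\maketitle

\begin{abstract}
We compute the virtual canonical bundle of a family of perfect complexes on Calabi-Yau threefolds modulo squares. We show that its square roots cannot be chosen canonically: they may fail to exist over $\mQ$ and in complex families, although they always exist over finite fields of odd characteristic.
\end{abstract}

\tableofcontents

\section{Introduction}

This article settles the question of whether the orientations used in Donaldson-Thomas theory can be chosen canonically. We show that they cannot, and we compute the obstruction.

Let us begin with the classical situation. A {\it Calabi-Yau threefold} over a field $k$ is a smooth, projective and geometrically connected $k$-scheme $X$ of dimension $3$ with trivial canonical bundle. Let $M$ be a fine moduli space of sheaves on $X$, for instance a Hilbert scheme of curves, viewed as a space of ideal sheaves. Let $E$ be the universal sheaf and let $p:X\times M\to M$ be the projection. The {\it virtual canonical bundle} of $M$ is
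$$
K^\vir_M:=\det \R p_*\R{\mathcal Hom}(E,E).
$$
An {\it orientation} of $M$ is a square root of the restriction of $K^\vir_M$ to $M_{\rm red}$. The motivic, cohomological and $K$-theoretic refinements of the Donaldson-Thomas invariants all take an orientation as an input (see \cite{KS}, \cite{BBDJS} and \cite{NO}). For $k=\mC$ the following is known.

(1) Orientations exist (Nekrasov-Okounkov \cite[\S 6]{NO}).

(2) They can be chosen on all the moduli spaces attached to $X$ at once, compatibly with direct sums (Joyce-Upmeier \cite{JU}). Such a system of choices is called {\it orientation data}, after \cite{KS}.

Both results concern a single complex threefold. If the refined invariants are to carry a Galois action, or to vary in a local system when $X$ is deformed, one wants an orientation which is defined over the same field as $X$, or which moves with $X$. A canonical orientation would have both properties. We are thus led to study $K^\vir$ modulo squares over a general base.

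We now fix some notation. Let $S$ be a noetherian scheme carrying an ample line bundle. It may be singular or non-reduced, and there is no restriction on its residue characteristics. We write $\Pic(S)$ additively. For a scheme $Y$, let $K(Y)$ be the Grothendieck ring of vector bundles, let $\Fil^\bullet K(Y)$ be its $\gamma$-filtration and let $\Gr^\bullet K(Y)$ be the associated graded ring. An element $x\in K(Y)$ has Chern classes $c_i(x)\in\Gr^iK(Y)$. If $g:Y\to S$ is flat and projective of relative dimension $d$, we let
$$
\lambda_Y:K(Y)\to\Pic(S),\qquad \lambda_Y(x):=\det\R g_*(x).
$$
This homomorphism vanishes on $\Fil^{d+2}K(Y)$ (see Lemma \ref{lemCUBE}) and thus induces a map
$$
\int_Y:\Gr^{d+1}K(Y)\to\Pic(S).
$$
All these constructions are made with integer coefficients.

\begin{theor}\label{theorF}
Let $f:X\to S$ be a smooth and projective morphism of relative dimension $3$, whose relative tangent bundle $T$ has trivial determinant. Let $E$ be a perfect complex of constant rank $r$ on $X$. Then the equality
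\begin{equation}\label{eqF}
\det\R f_*\R{\mathcal Hom}(E,E)=r\,\lambda_X(\CO_X)+\int_X c_2(E)\,c_2(T)+2\,Q(E)
\end{equation}
holds in $\Pic(S)$. Here $Q(E)$ is given by the explicit formula \eqref{eqQ} below. It depends only on the class of $E$ in $K(X)$ and its formation commutes with base change.
\end{theor}

So it is a twist of the virtual canonical bundle which has a canonical square root. The next theorem shows that the twist cannot be removed.

Let $\CX\to B$ be a smooth family of Calabi-Yau threefolds over a complex variety and let $\CM\to B$ be a relative Hilbert scheme of curves. We say that a choice of orientations of the fibres $\CM_v$, $v\in B(\mC)$, is {\it continuous} if the following holds. Every point of $B(\mC)$ has an analytic neighbourhood $U$, such that the orientations chosen for $v\in U$ are isomorphic to the restrictions of one holomorphic line bundle on $(\CM_U)_{\rm red}$.

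\begin{theor}\label{theorN}
There exist an open subscheme $B\subseteq\mA^1_\mQ$ containing the point $1$, a smooth projective family of Calabi-Yau threefolds $\CX\to B$ with $H^1(\CX_v,\CO)=0$ for all $v$, and a relative Hilbert scheme of curves $\CM\to B$, with the following properties.

{\rm (a)} No orientation of $\CM_{1,\bar\mQ}$ has an isomorphism class which is fixed by $\Gal(\bar\mQ/\mQ)$. In particular, $\CM_1$ has no orientation over $\mQ$. It has none over any number field of odd degree either.

{\rm (b)} There is no continuous choice of orientations of the schemes $\CM_v$, $v\in B(\mC)$.
\end{theor}

Orientation data restrict to orientations of Hilbert schemes. Hence no rule assigning orientation data to complex Calabi-Yau threefolds can be invariant under deformation, and none can be invariant under the automorphisms of the field $\mC$.

Over a field, the obstruction is governed by a single \'etale cohomology class.

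\begin{cor}\label{corE}
Let $X$ be a Calabi-Yau threefold over a perfect field $k$ of characteristic $\neq2$. Let $S$ be a quasi-projective $k$-scheme, let $p:X\times S\to S$ be the projection and let $E$ be a perfect complex on $X\times S$.

{\rm (a)} The line bundle $\det\R p_*\R{\mathcal Hom}(E,E)$ has a square root if and only if the class
$p_*(c_2(E)\,c_2(T_X))\in H^2_{\text{\rm \'et}}(S,\mZ/2)$ vanishes.

{\rm (b)} If $k$ is finite, then $c_2(T_X)=0$ in $H^4_{\text{\rm \'et}}(X,\mZ/2)$. Hence every quasi-projective fine moduli space of sheaves on $X$ has an orientation over $k$.
\end{cor}

Here are two examples, one on each side of the obstruction.

\begin{ex}
Let $X\subseteq\mP^4_S$ be a family of smooth threefolds, defined by a section of $\CO(5)$. Let $h=c_1(\CO(1))$. Then $\lambda_X(\CO_X)=0$ and $c_2(T)=10h^2$. So
$$
Q(E)+5\int_Xc_2(E)\,h^2
$$
is a square root of $\det\R f_*\R{\mathcal Hom}(E,E)$, and it commutes with base change. Quintic threefolds thus have canonical orientations over every base, including in characteristic $2$.
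\end{ex}

\begin{ex}
The threefolds of Theorem \ref{theorN} are crepant resolutions of hypersurfaces of bidegree $(3,3)$ in $\mP^2\times\mP^2$, which are singular along a line. The exceptional divisor is swept out by a family of smooth rational curves, parametrised by the curve $C$ of genus $2$ with equation
$$
s^2=t^6-t-v.
$$
The virtual canonical bundle restricts to $\omega_C^{\otimes5}$ on $C$. An orientation would therefore single out one of the $16$ theta characteristics of $C$.
\end{ex}

{\bf Outline of the proof.} By Serre duality, the left-hand side of \eqref{eqF} is additive in $E$ modulo squares. This reduces Theorem \ref{theorF} to the case of a class $F$ of rank $0$ with trivial determinant, for which the left-hand side is $\int_Xc_2(F)^2$. To evaluate this modulo $2$, we blow up the diagonal of $X\times_SX$, which is the fixed point scheme of the involution exchanging the factors. The blow-up is a double cover of the Hilbert scheme of two points, and the line bundle of the exceptional divisor descends along this cover. So any class coming from the Hilbert scheme has an even integral over the exceptional divisor. Applied to a Chern class of the tautological class of $F$, this gives the formula. Corollary \ref{corE} follows by comparison with \'etale Chern classes. Theorem \ref{theorN} is proven by a direct computation on a toric fourfold.

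{\bf Structure of the article.} Section \ref{secDET} contains the facts about Chern classes and determinants of cohomology that we need. In section \ref{secINV}, we establish the parity statement for the exceptional divisor, and in section \ref{secMT} we deduce Theorem \ref{theorF}. Corollary \ref{corE} is proven in section \ref{secFIELD}. Section \ref{secEX} contains the proof of Theorem \ref{theorN}. It uses only formula \eqref{eqPOL} from the preceding sections.

\begin{rem}
The orientation data of \cite{JU} are constructed by gauge theory and are described there as natural. Theorem \ref{theorN} does not bear on their existence. It does show that they cannot depend continuously on $X$ in all families, so that naturality cannot be understood in this sense. We have not tried to locate the corresponding choice in their construction. Note also that our positive results concern square roots only. We do not claim that the square roots provided by Theorem \ref{theorF} and Corollary \ref{corE} are compatible with direct sums.
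\end{rem}

\begin{rem}
Nori \cite{Nori} used the involution of $X\times X$ to prove the Riemann-Roch theorem, and R\"ossler \cite{Ro} combined it with the blow-up of the diagonal to obtain a Riemann-Roch formula over a general base. Their formulae require inverting $2$ and so give no information modulo squares. The parity argument of section \ref{secINV} goes back to Rost's proof of his degree formula \cite{Rost}. We carry it out with values in $\Pic(S)$, and the result is a relative form of Wu's formula. In topology, the analogous twist by a class of degree $4$ appears in the work of Witten \cite{Wi} and Hopkins-Singer \cite{HS} on quadratic refinements of the intersection form of a six-manifold. Exceptional divisors like the one of section \ref{secEX} were studied by Aspinwall, Katz and Morrison \cite{AKM}.
\end{rem}

\section{Chern classes and the determinant of cohomology}\label{secDET}

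We refer to \cite[V, VI]{SGA6} and \cite[III, V]{FL} for the facts recalled in this paragraph. Let $Y$ be a connected noetherian scheme. The ideal $\Fil^nK(Y)$ is generated as a group by the products $\prod_j\gamma^{i_j}(V_j-\rk V_j)$, where the $V_j$ are vector bundles and $\sum_ji_j\geq n$. If $V=L_1+\dots+L_m$ is a sum of line bundles, then $\gamma^i(V-m)$ is the $i$-th elementary symmetric function of the elements $L_j-1$. The Chern class $c_i(x)$ is the image of $\gamma^i(x-\rk\,x)$ in $\Gr^iK(Y)$. These classes obey the Whitney formula and the splitting principle. In particular, $c_i(x^\vee)=(-1)^ic_i(x)$, and for a line bundle $L$ the total Chern class satisfies
\begin{equation}\label{eqTW}
c(x\otimes L)=\sum_{j\geq0}c_j(x)\,(1+c_1(L))^{\rk(x)-j}.
\end{equation}
Disconnected schemes are treated one component at a time.

For $x\in K(Y)$, we set
$$
x^\flat:=x-\det(x)-(\rk(x)-1)\in K(Y).
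$$
This element has rank $0$ and trivial determinant. Hence $(x^\flat)^\flat=x^\flat$.

\begin{lemma}\label{lemFLAT}
The element $x^\flat$ lies in $\Fil^2K(Y)$ and its image in $\Gr^2K(Y)$ is $-c_2(x)$. In particular, $c_1(x^\flat)=0$ and $c_2(x^\flat)=c_2(x)$.
\end{lemma}
\begin{proof}
If $V$ is a vector bundle of rank $m$, the splitting principle gives $\det(V)=\sum_{i\geq0}\gamma^i(V-m)$. So $V^\flat=-\sum_{i\geq2}\gamma^i(V-m)$, and the first assertion holds for $V$. We also have
\begin{eqnarray*}
(x+y)^\flat&=&x^\flat+y^\flat-(\det(x)-1)(\det(y)-1),\\
c_2(x+y)&=&c_2(x)+c_2(y)+c_1(x)c_1(y).
\end{eqnarray*}
Here $c_1(x)$ is the image of $\det(x)-1$ in $\Gr^1K(Y)$, because both are additive in $x$ and they agree on vector bundles. So if the first assertion holds for $y$ and $x+y$, then it holds for $x$. It therefore holds for all differences of vector bundles. The second assertion follows by applying the first one to $x^\flat$.
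\end{proof}

Now let $g:Y\to S$ be flat and projective of relative dimension $d$. We shall use the following theorem of Ducrot (see \cite{Du}, and also \cite[Appendix A]{BE}). For any line bundles $L_1,\dots,L_{d+2}$ on $Y$, we have
\begin{equation}\label{eqDU}
\lambda_Y\Big(\prod_{i=1}^{d+2}(L_i-1)\Big)=0
\end{equation}
in $\Pic(S)$. This is the multilinearity of the Deligne pairing. In view of the identity $(L-1)(L'-1)=(LL'-1)-(L-1)-(L'-1)$, the same vanishing holds for products of more than $d+2$ factors.

\begin{lemma}\label{lemCUBE}
The map $\lambda_Y$ vanishes on $\Fil^{d+2}K(Y)$.
\end{lemma}
\begin{proof}
We may assume that $Y$ is connected. Consider a generator $x=\prod_j\gamma^{i_j}(V_j-\rk V_j)$ with $\sum_j i_j\geq d+2$. Let $\tau:Y'\to Y$ be a tower of projective bundles, on which all the $V_j$ become sums of line bundles in $K$-theory. Let $e$ be the relative dimension of $\tau$.

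On a projective bundle of relative dimension $m$, the element $(1-\CO(-1))^m$ has direct image $1$. Multiplying these elements along the tower, we obtain $\eta\in K(Y')$ with $\R\tau_*(\eta)=1$. By the projection formula, we have $\lambda_Y(x)=\lambda_{Y'}(\tau^*(x)\,\eta)$. Now $\tau^*(x)\,\eta$ is an integral combination of products of at least $d+e+2$ factors of the form $L-1$. So we may conclude by \eqref{eqDU}, applied to $Y'\to S$.
\end{proof}

\section{A parity formula for the involution of the square}\label{secINV}

In this section and the next one, $f:X\to S$ is as in Theorem \ref{theorF}.

Let $P$ be the blow-up of $X\times_SX$ along the diagonal $\Delta$, and let $a,b:P\to X$ be the two projections. Let $D\subseteq P$ be the exceptional divisor. The maps $a$ and $b$ have the same restriction $\rho:D\to X$, which identifies $D$ with the bundle of lines in $T$. We have $\CO(-D)|_D=\CO(1)$ and we write $\xi:=c_1(\CO(1))\in\Gr^1K(D)$.

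Let $H$ be the relative Hilbert scheme of subschemes of length $2$ of $X$. It is projective over $S$. The next lemma is well known. We recall its proof, in order to make clear that it holds in characteristic $2$.

\begin{lemma}\label{lemHILB}
There is a finite flat morphism $q:P\to H$ of degree $2$, such that $(q,a):P\to H\times_SX$ is the universal subscheme. For a vector bundle $V$ on $X$, the bundle $V^{[2]}:=q_*a^*V$ fits into an exact sequence
$$
0\to b^*V\otimes\CO(-D)\to q^*V^{[2]}\to a^*V\to0.
$$
\end{lemma}
\begin{proof}
Let $S'$ be an $S$-scheme. An $S'$-point of the universal subscheme is a pair $(x,\Xi)$, where $\Xi\subseteq X_{S'}$ is finite flat of degree $2$ over $S'$ and $x$ is a section of $\Xi$. The ideal $J$ of $x$ in $\CO_\Xi$ is an invertible $\CO_{S'}$-module, so $\CO_{\Xi}$ acts on it through a second section $x'$. Thus $J$ is an invertible quotient of $(x,x')^*I_\Delta$, where $I_\Delta$ is the ideal of the diagonal. Conversely, two sections and such a quotient determine $\Xi$.

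So the universal subscheme is ${\rm Proj}({\rm Sym}(I_\Delta))$. Since $\Delta$ is regularly embedded, this is $P$, and the universal quotient $J$ is $\CO(-D)$. The exact sequence is obtained by tensoring the sequence $0\to J\to\CO_\Xi\to\CO_x\to0$ with $V$.
\end{proof}

Since $P$ is smooth over $S$ and $q$ is finite, flat and surjective, the scheme $H$ is flat of relative dimension $6$ over $S$. The operation $V\mapsto V^{[2]}$ is exact, so it extends to $K(X)$. Let $\delta:=\det(\CO_X^{[2]})$. Lemma \ref{lemHILB} gives
\begin{equation}\label{eqRES}
q^*\delta\simeq\CO(-D)\qquad\text{and}\qquad (q^*x^{[2]})|_D=\rho^*x+\rho^*x\otimes\CO(1)
\end{equation}
for all $x\in K(X)$.

\begin{prop}\label{propEVEN}
For every $y\in\Gr^6K(H)$, we have
$$
\int_D(q^*y)|_D=-2\int_Hy\,c_1(\delta).
$$
\end{prop}
\begin{proof}
Let $\tilde y\in\Fil^6K(H)$ be a lift of $y$. The class of $\CO_D$ in $K(P)$ is $1-q^*\delta$. Using the projection formula twice, we get
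$$
\lambda_D\big((q^*\tilde y)|_D\big)=\lambda_P\big(q^*(\tilde y\,(1-\delta))\big)=\lambda_H\big(\tilde y\,(1-\delta)\,q_*\CO_P\big).
$$
The element $\tilde y\,(1-\delta)(q_*\CO_P-2)$ lies in $\Fil^8K(H)$. By Lemma \ref{lemCUBE}, we may thus replace $q_*\CO_P$ by $2$.
\end{proof}

\begin{lemma}\label{lemPUSH}
Let $z_i\in\Gr^iK(X)$ for $i=2,3,4$. Then
$$
\int_D\big(\xi^2\rho^*z_4+\xi^3\rho^*z_3+\xi^4\rho^*z_2\big)=\int_X\big(z_4-c_2(T)\,z_2\big).
$$
\end{lemma}
\begin{proof}
The element $1-\CO(-1)$ lifts $\xi$, and $\R\rho_*((1-\CO(-1))^j)=1$ for $0\leq j\leq2$. So if $j\leq 2$ and $\tilde z\in\Fil^{6-j}K(X)$ lifts $z\in\Gr^{6-j}K(X)$, we have
$$
\int_D\xi^j\rho^*z=\lambda_X(\tilde z).
$$
This is $\int_Xz$ if $j=2$, and it vanishes if $j<2$ by Lemma \ref{lemCUBE}.

The bundle $\rho^*T\otimes\CO(1)$ has a nowhere vanishing section, so its third Chern class vanishes. Since $c_1(T)=0$, this reads $\xi^3=-c_2(T)\xi-c_3(T)$. Hence we also have $\xi^4=-c_2(T)\xi^2-c_3(T)\xi$. The lemma follows by substituting these two relations.
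\end{proof}

\begin{prop}\label{propWU}
Let $F\in K(X)$ be an element of rank $0$ with trivial determinant. Then
$$
\int_Xc_2(F)^2=3\int_Xc_2(F)\,c_2(T)-2\int_Xc_4(F)-2\int_Hc_4(F^{[2]})\,c_1(\delta)^3.
$$
\end{prop}
\begin{proof}
Write $c_i$ for $\rho^*c_i(F)$. We have $c_1=0$, so \eqref{eqTW} gives
$$
c(\rho^*F\otimes\CO(1))=1+c_2+(c_3-2c_2\xi)+(c_4-3c_3\xi+3c_2\xi^2)+\cdots
$$
Multiplying by $c(\rho^*F)=1+c_2+c_3+c_4+\cdots$ and using \eqref{eqRES}, we obtain
$$
\big(q^*c_4(F^{[2]})\big)|_D=c_2^2+2c_4-3c_3\xi+3c_2\xi^2.
$$
We now apply Proposition \ref{propEVEN} to $y=c_4(F^{[2]})\,c_1(\delta)^2$. The class $q^*c_1(\delta)$ restricts to $\xi$ on $D$. So Lemma \ref{lemPUSH} yields
$$
\int_X\big(c_2(F)^2+2c_4(F)-3c_2(F)c_2(T)\big)=-2\int_Hc_4(F^{[2]})\,c_1(\delta)^3,
$$
as required.
\end{proof}

\section{The virtual canonical bundle modulo squares}\label{secMT}

The scheme $X$ carries an ample line bundle, so every perfect complex on $X$ has a class in $K(X)$. For $x\in K(X)$, let
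$$
\kappa(x):=\lambda_X(x^\vee x)\in\Pic(S).
$$
The left-hand side of \eqref{eqF} is then $\kappa(E)$.

The relative dualising sheaf of $f$ is trivial. By Grothendieck duality, we thus have $\R f_*(V^\vee)\simeq(\R f_*V)^\vee[-3]$ for any vector bundle $V$. Taking determinants, we see that $\lambda_X(x^\vee)=\lambda_X(x)$ for all $x$. Hence
\begin{equation}\label{eqPOL}
\kappa(x+y)=\kappa(x)+\kappa(y)+2\,\lambda_X(x^\vee y).
\end{equation}

\begin{proof}[Proof of Theorem \ref{theorF}]
Let $L:=\det(E)$, $A:=L+(r-1)$ and $F:=E^\flat$, so that $E=A+F$ in $K(X)$. We define
\begin{eqnarray}
Q(E)&:=&\frac{(r-1)(r-2)}{2}\,\lambda_X(\CO_X)+(r-1)\,\lambda_X(L)+\lambda_X(A^\vee F)\nonumber\\
&&+\int_X\big(c_2(F)c_2(T)-c_4(F)\big)-\int_Hc_4(F^{[2]})\,c_1(\delta)^3.\label{eqQ}
\end{eqnarray}
Each term depends only on the class of $E$ and commutes with base change.

We have $A^\vee A=1+(r-1)^2+(r-1)(L+L^\vee)$ and $1+(r-1)^2=r+(r-1)(r-2)$. Therefore
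$$
\kappa(A)=r\,\lambda_X(\CO_X)+(r-1)(r-2)\,\lambda_X(\CO_X)+2(r-1)\,\lambda_X(L).
$$
By Lemma \ref{lemFLAT}, both $F$ and $F^\vee$ lie in $\Fil^2K(X)$, and both have image $-c_2(F)=-c_2(E)$ in $\Gr^2K(X)$. So $\kappa(F)=\int_Xc_2(F)^2$, and Proposition \ref{propWU} gives
$$
\kappa(F)=\int_Xc_2(E)c_2(T)+2\int_X\big(c_2(F)c_2(T)-c_4(F)\big)-2\int_Hc_4(F^{[2]})\,c_1(\delta)^3.
$$
Finally, $\kappa(E)=\kappa(A)+\kappa(F)+2\lambda_X(A^\vee F)$ by \eqref{eqPOL}. Adding up, we obtain \eqref{eqF}.
\end{proof}

\section{Threefolds over a field}\label{secFIELD}

In this section, $k$ is a perfect field of characteristic $\neq2$ and $S$ is a quasi-projective $k$-scheme. We write $H^i(\cdot)$ for \'etale cohomology with coefficients in $\mZ/2=\mu_2$. Chern classes are now taken in these groups, or in Chow groups.

We need the following facts about a smooth quasi-projective $k$-scheme $Y$ (see \cite[Examples 15.1.5 and 15.3.6]{Fu}). Let $\Fil^\bullet_\tp K(Y)$ be the filtration by the codimension of the support. Then $\Fil^2_\tp K(Y)$ consists of the elements of rank $0$ with trivial determinant. The map $[W]\mapsto[\CO_W]$ from $\CH^\bullet(Y)$ to the associated graded group is compatible with proper push-forward. It is an isomorphism in codimensions $1$ and $2$, with inverses $c_1$ and $-c_2$ respectively.

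\subsection{Comparison with \'etale cohomology}

\begin{lemma}\label{lemCURVE}
Let $\Gamma$ be a smooth projective curve over $k$ and let $p:\Gamma\times S\to S$ be the projection. Let $F\in K(\Gamma\times S)$ be an element of rank $0$ with trivial determinant. Then $c_1(\lambda_{\Gamma\times S}(F))=p_*c_2(F)$ in $H^2(S)$.
\end{lemma}
\begin{proof}
If $S$ is smooth, the facts just recalled give $c_1(\R p_*F)=-p_*c_2(F)$ in $\CH^1(S)$, and we may apply the cycle class map. Both sides of the formula commute with base change. So it is enough to show that $F$ is pulled back from a smooth quasi-projective base. We may assume that $S$ is connected.

Let $V$ be a vector bundle on $\Gamma\times S$. Choose an ample line bundle $\CO_\Gamma(1)$ and an immersion $S\to\mP^m$. For large $n$, the bundle $V':=V\otimes(\CO_\Gamma(n)\boxtimes\CO_S(n))$ is a quotient of a trivial bundle $\CO^{\oplus N}$, and its restrictions to the fibres of $p$ have no $H^1$. So $V'$ is classified by a morphism $S\to R$, where $R$ is the open part of a Quot scheme of $\CO_\Gamma^{\oplus N}$ which parametrises the locally free quotients with no $H^1$. The scheme $R$ is smooth. Indeed, if $G$ is such a quotient and $G'$ is the kernel, the obstruction space $H^1(G'^\vee\otimes G)$ is a quotient of $H^1(G)^{\oplus N}=0$. Thus $V$ is pulled back from the smooth base $R\times\mP^m$.

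Write $F$ as a difference of two vector bundles and take the product $S_0$ of the two bases. Then $F$ is the pull-back of some $F_0\in K(\Gamma\times S_0)$. Since $F=F^\flat$, it is also the pull-back of $F_0^\flat$, to which the smooth case applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corE} (a)]
We may assume that $S$ is connected. Let $F:=E^\flat$ and write $\lambda$ for $\lambda_{X\times S}$. We have $\lambda(\CO)=0$, since the family is constant. By Theorem \ref{theorF} and Lemma \ref{lemFLAT}, we thus have
$$
\kappa(E)\equiv\lambda\big(F\cdot(T_X-3)\big)\pmod{2\,\Pic(S)}.
$$
Write $c_2(T_X)=\sum_in_i\,\nu_{i*}[\Gamma_i]$ in $\CH^2(X)$, where each $\nu_i:\Gamma_i\to X$ is the normalisation of an integral curve. The curves $\Gamma_i$ are smooth, because $k$ is perfect. We then have
$$
T_X-3=-\sum_in_i\,\nu_{i*}\CO_{\Gamma_i}+y
$$
in $K(X)$, where $y$ is a combination of structure sheaves of closed points.

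If $x$ is a closed point of $X$, then $\lambda(F\cdot\CO_x)=\lambda_{x\times S}(F|_{x\times S})$. This vanishes by Lemma \ref{lemCUBE} with $d=0$. By Lemma \ref{lemCURVE} and the projection formula, we have
$$
c_1\big(\lambda(F\cdot\nu_{i*}\CO_{\Gamma_i})\big)=c_1\big(\lambda_{\Gamma_i\times S}(\nu_i^*F)\big)=p_*\big(c_2(F)\cdot\nu_{i*}[\Gamma_i]\big)
$$
in $H^2(S)$. Since $c_2(F)=c_2(E)$, summing over $i$ gives
$$
c_1(\kappa(E))=p_*\big(c_2(E)\,c_2(T_X)\big).
$$
By the Kummer sequence, the kernel of $c_1:\Pic(S)\to H^2(S)$ is $2\,\Pic(S)$. This proves (a).
\end{proof}

\subsection{Finite fields}

We shall use the relative Wu theorem in \'etale cohomology (see \cite[\S 2]{Be}, and \cite{Fe} for an earlier version over finite fields). Let $\varpi\in H^1(\Spec\,k)$ be the class of $-1$. For a vector bundle $V$ of rank $m$, let
$$
w(V):=\sum_j(1+\varpi)^{m-j}c_j(V).
$$
Let $\Sq=\sum_i\Sq^i$ be the total Steenrod square. The theorem states that if $f:X\to\Spec\,k$ is smooth and projective, then
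$$
\Sq(f_*\alpha)=f_*\big(\Sq(\alpha)\,w(T_X)^{-1}\big)
$$
for all $\alpha\in H^\bullet(X)$.

\begin{proof}[Proof of Corollary \ref{corE} (b)]
Let $\alpha\in H^3(X)$. The map $f_*$ lowers degrees by $6$, so $f_*\alpha=0$. Since $c_1(T_X)=0$, we have
$$
w(T_X)^{-1}=(1+\varpi)^{-3}\,(1+c_2(T_X)+\epsilon),
$$
where $\epsilon$ is a sum of classes of degree $\geq5$. The factor $(1+\varpi)^{-3}$ is invertible and comes from $\Spec\,k$. So the Wu theorem gives
$$
f_*\big(\Sq(\alpha)\,(1+c_2(T_X)+\epsilon)\big)=0.
$$
The class $\Sq(\alpha)$ lives in degrees $3$ to $6$, and its component of degree $3$ is $\alpha$. Taking the part of degree $7$ under $f_*$, we get $f_*(\alpha\,c_2(T_X))=0$ in $H^1(\Spec\,k)=\mZ/2$.

Since $k$ is finite, Poincar\'e duality shows that the pairing $H^3(X)\times H^4(X)\to\mZ/2$ sending $(\alpha,\beta)$ to $f_*(\alpha\beta)$ is perfect. Hence $c_2(T_X)=0$. The second assertion now follows from (a).
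\end{proof}

\section{A threefold with no canonical orientation}\label{secEX}

We now prove Theorem \ref{theorN}.

\subsection{The threefolds}

Consider $\mP^2\times\mP^2$ over $\mQ$, with coordinates $(t_0:t_1:x)$ and $(w:y:z)$. Let $\ell$ be the line $x=y=z=0$ and let $I$ be its ideal sheaf. The normal bundle of $\ell$ is $\CO(1)\oplus\CO^{\oplus2}$, where the first summand corresponds to $x$.

Let $Y$ be the blow-up of $\mP^2\times\mP^2$ along $\ell$ and let $\Sigma$ be the exceptional divisor. It is a $\mP^2$-bundle over $\ell$, with fibre coordinates $(x:y:z)$. Let $h_1$ and $h_2$ be the pull-backs to $Y$ of the two hyperplane classes. We have $-K_Y=3h_1+3h_2-2\Sigma$.

For a parameter $v$, let
$$
g_v:=t_1^3\,y^2+2\,t_0^3\,yz+(t_0t_1^2+v\,t_1^3)\,z^2
$$
and let $C_v\subseteq\ell\times\mP^1$ be the curve $g_v=0$. It has bidegree $(3,2)$. Its projection to $\ell$ is a double cover with discriminant $t_0^6-t_0t_1^5-vt_1^6$. Suppose that the polynomial $t^6-t-v$ is separable, as is the case for $v=1$. Then $C_v$ is a smooth curve of genus $2$. By adjunction, $\omega_{C_v}$ is the pull-back of $\CO_\ell(1)$.

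Let $\Psi$ be a section of $I^3(3,3)$. The form $w\,g_v+\Psi$ has bidegree $(3,3)$ and vanishes to order exactly $2$ along $\ell$. Let $X_v\subseteq Y$ be the strict transform of its zero scheme. This is an anticanonical divisor, and $X_v\cap\Sigma$ is defined in $\Sigma$ by the equation $g_v=0$.

\begin{lemma}\label{lemSM}
There is a section $\Psi$ defined over $\mQ$, for which $X_1$ is smooth.
\end{lemma}
\begin{proof}
The sheaf $I^3(3,3)$ is generated by its global sections. So the linear system spanned by these sections and $w\,g_1$ has no base point outside $\ell$. By Bertini's theorem, $X_1$ is smooth outside $\Sigma$ for all $\Psi$ in a dense open set. We choose a rational point of this set, for which the coefficient $c$ of $x^3w^3$ in $\Psi$ is not zero.

Let $\sigma\subseteq\Sigma$ be the section $y=z=0$. The projection $\Sigma\smallsetminus\sigma\to\ell\times\mP^1$ given by $(y:z)$ is smooth, and $X_1\cap(\Sigma\smallsetminus\sigma)$ is the inverse image of $C_1$. So this Cartier divisor of $X_1$ is smooth, and hence $X_1$ is smooth along it.

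Near a point of $\sigma$, we set $w=1$ and we set one of $t_0,t_1$ equal to $1$, calling the other one $t$. We write $y=xy'$ and $z=xz'$. Then $t,x,y',z'$ are local coordinates on $Y$, the curve $\sigma$ is given by $x=y'=z'=0$, and $X_1$ has the equation
$$
g_1(t;y',z')+x\,\psi=0,\qquad\text{where }\psi=\Psi/x^3.
$$
The only monomial of $\Psi$ which involves neither $y$ nor $z$ is $x^3w^3$. So $\psi$ takes the value $c$ on $\sigma$. The derivative of the equation with respect to $x$ therefore does not vanish on $\sigma$.
\end{proof}

We fix such a $\Psi$. The divisors $X_v$ form a flat projective family over $\mA^1_\mQ$. Let $B\subseteq\mA^1_\mQ$ be the open set over which $X_v$ is smooth and $t^6-t-v$ is separable. It contains $1$. Let $\CX\to B$ and $\CC\to B$ be the families of the $X_v$ and of the $C_v$.

For $v\in B$, the canonical bundle of $X_v$ is trivial by adjunction. We have $H^i(Y,\CO_Y)=0$ for $i>0$, and so $H^i(Y,\omega_Y)=0$ for $i<4$. The exact sequence $0\to\omega_Y\to\CO_Y\to\CO_{X_v}\to0$ then shows that $X_v$ is geometrically connected and that $H^1(X_v,\CO)=0$.

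\subsection{The family of lines}

Fix $v\in B$ and write $X=X_v$ and $C=C_v$. Let $h\in\Pic(C)$ be the class of $\omega_C$. The pull-back to $C$ of the normal bundle of $\ell$ is $\CO(h)\oplus\CO^{\oplus2}$. The second projection $C\to\mP^1$ defines a line subbundle $L\subseteq\CO^{\oplus2}$. Let
$$
V:=\CO(h)\oplus L
$$
and let $\pi:Z\to C$ be the bundle of lines in $V$.

There is a natural morphism $Z\to\Sigma$, which maps each fibre of $\pi$ isomorphically onto a line in a fibre of $\Sigma\to\ell$. The form $g_v$ vanishes on these lines, so we obtain a morphism $e:Z\to X$. The morphism $i=(e,\pi):Z\to X\times C$ is then a closed immersion, and it defines a flat family of smooth rational curves on $X$.

This construction can be carried out over $B$. It gives a $B$-morphism
$$
\phi:\CC\to\CM,
$$
where $\CM$ is the relative Hilbert scheme of $\CX\to B$ for the Hilbert polynomial of these curves. Since $C$ is reduced, $\phi_v$ factors through $(\CM_v)_{\rm red}$.

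\begin{prop}\label{propFIVE}
We have $\phi_v^*K^\vir_{\CM_v}\simeq\omega_C^{\otimes5}$.
\end{prop}
\begin{proof}
We use the notation of section \ref{secMT} for the constant family $X\times C\to C$. The left-hand side is $\kappa(1-\CO_Z)$. We have $\kappa(1)=0$ and $\lambda_{X\times C}(\CO_Z)=\det(\CO_C)=0$. So by \eqref{eqPOL}, it is equal to $\kappa(\CO_Z)$.

Let $N$ be the normal bundle of $i$. By the self-intersection formula, we have $\CO_Z^\vee\cdot\CO_Z=i_*(1-N+\det N)$ in $K(X\times C)$. We also have $N=e^*T_X-T_\pi$ in $K(Z)$, so that $\det N=\omega_\pi$. Now $\R\pi_*\CO_Z=\CO_C$ and $\R\pi_*\omega_\pi=\CO_C[-1]$. By the Euler sequence, $\R\pi_*T_\pi$ has class $V\otimes V^\vee-1$. These three elements have trivial determinant. Therefore
$$
\kappa(\CO_Z)=-\lambda_Z(e^*T_X).
$$

The variety $Y$ is toric. Its seven invariant divisors are the strict transforms of the six coordinate hyperplanes and $\Sigma$. The toric Euler sequence \cite[Th. 8.1.6]{CLS} and the normal bundle sequence of $X$ give
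\begin{eqnarray*}
T_X&=&2\,\CO(h_1)+\CO(h_1-\Sigma)+\CO(h_2)+2\,\CO(h_2-\Sigma)+\CO(\Sigma)\\
&&-\ 3-\CO(3h_1+3h_2-2\Sigma)
\end{eqnarray*}
in $K(X)$. We have $e^*h_1=\pi^*h$, $e^*h_2=0$ and $e^*\CO(-\Sigma)=\CO_Z(1)$.

Let $\mu:=\det(V^\vee)\in\Pic(C)$. We have $\R\pi_*\CO_Z(-1)=0$ and $\R\pi_*\CO_Z(j)={\rm Sym}^j(V^\vee)$ for $j\geq0$. So for any $n\in\mZ$ and for $j=-1,0,1,2$, the class $\lambda_Z(\pi^*\CO(nh)\otimes\CO_Z(j))$ is respectively
$$
0,\qquad nh,\qquad 2nh+\mu,\qquad 3nh+3\mu.
$$
Taking the terms of $T_X$ in order, we conclude that
$$
\lambda_Z(e^*T_X)=2h+(2h+\mu)+0+2\mu+0-0-(9h+3\mu)=-5h.\qedhere
$$
\end{proof}

\subsection{Theta characteristics}

A theta characteristic of a curve is the isomorphism class of a square root of its canonical bundle. Consider a curve of genus $2$ over an algebraically closed field of characteristic $0$, with Weierstrass points $W_1,\dots,W_6$. It has $16$ theta characteristics (see \cite[IIIa, \S 6]{Mu}). Six of them are the classes $\CO(W_i)$. The other ten are the classes $\CO(W_i+W_j-W_k)$ with $i,j,k$ distinct, and they correspond bijectively to the partitions of the six points into two triples. The symmetric group ${\mathfrak S}_6$ thus has two orbits on the set of theta characteristics, of cardinalities $6$ and $10$.

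\begin{proof}[Proof of Theorem \ref{theorN}]
Let $v$ be a geometric point of $B$ and let $\Theta$ be an orientation of $\CM_v$. By Proposition \ref{propFIVE}, the line bundle
$$
\theta(\Theta):=\phi_v^*\Theta\otimes\omega_{C_v}^{\otimes-2}
$$
is a theta characteristic of $C_v$. The Weierstrass points of $C_v$ correspond to the roots of $t^6-t-v$.

(a) The morphism $\phi_1$ is defined over $\mQ$, so the map $\Theta\mapsto\theta(\Theta)$ is Galois equivariant. The Galois group of $t^6-t-1$ over $\mQ$ is ${\mathfrak S}_6$ (see \cite{Os}). So the stabiliser in $\Gal(\bar\mQ/\mQ)$ of a theta characteristic of $C_{1,\bar\mQ}$ has index $6$ or $10$. It contains no open subgroup of odd index, and this proves (a).

(b) The theta characteristics of the curves $C_v$ form an unramified covering of degree $16$ of $B(\mC)$, contained in the relative Picard variety of $\CC$. A continuous choice of orientations $\Theta_v$ would give a continuous section $v\mapsto\theta(\Theta_v)$ of this covering. Its value at a base point would be fixed by the monodromy.

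Now the polynomial $t^6-t$ has five simple critical points, given by $6t^5=1$. The corresponding critical values $-5t/6$ are distinct. So the monodromy group of the roots of $t^6-t-v$ is a transitive subgroup of ${\mathfrak S}_6$ generated by transpositions, and hence it is ${\mathfrak S}_6$. Removing finitely many further points from the $v$-line does not change this group. Thus no theta characteristic is fixed by the monodromy over $B(\mC)$, and this proves (b).
\end{proof}

\begin{rem}
By Corollary \ref{corE} (a) and Theorem \ref{theorN} (a), the class $c_2(T_{X_1})$ does not vanish in $H^4_{\text{\'et}}(X_1,\mZ/2)$. By Corollary \ref{corE} (b), the corresponding class vanishes for the reduction of $X_1$ modulo almost every prime. So the Hilbert schemes of curves of almost all the reductions of $X_1$ are orientable over the prime field, whereas $\CM_1$ is not orientable over $\mQ$.
\end{rem}

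\end{document}
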